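\documentclass{PoS}

\title{A universal effective temperature for bottomonium suppression in
proton-nucleus and nucleus-nucleus collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{A universal effective temperature for bottomonium suppression}


\abstract{The improved comover interaction model describes bottomonium suppression
in $p$Pb and PbPb collisions with one fitted temperature, $T_{\rm eff}=250\pm50$ MeV.
We show that this temperature can be calculated and that it applies to every
collision system. We let the comovers cool as they expand, and we find the smallest
error with which a constant temperature can reproduce the resulting suppression for
all geometries at once. For longitudinal expansion down to 190 MeV, the value
$T_{\rm eff}=235$ MeV reproduces the inclusive $\Upsilon$(2S) and $\Upsilon$(3S)
survival probabilities within 0.045 and 0.037, however hot the medium is initially.
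For the direct $\Upsilon$(2S), no constant cross section does better than 0.032.
A common $T_{\rm eff}$ is therefore no evidence that the media formed in different
collisions are alike. We also extend the bounds to transverse expansion, and prove
that the temperatures seen by the different states are ordered by binding energy.}

\begin{document}

\section{Introduction}

Quarkonium suppression was proposed forty years ago as a sign of a quark-gluon plasma
(QGP) \cite{Matsui}. At the LHC, the excited $\Upsilon$ states are more suppressed than
the ground state in PbPb collisions \cite{CMS12,CMS24}. The same pattern was then seen
in $p$Pb collisions \cite{CMS14,CMS22} and, this year, in collisions of light ions
\cite{CMS26,LHCb26}.

The improved comover interaction model (ICIM) \cite{FL,F18} attributes this pattern to
break-up by comoving particles, whose energy spectrum has a constant temperature
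$T_{\rm eff}$. Separate fits to $p$Pb and PbPb data gave the same range, 200 to 300 MeV.
This was unexpected, and it was taken as a hint that the comovers have similar energy
distributions in both systems.

However, a thermal medium is much hotter in PbPb than in $p$Pb collisions, and it
cools. Recent transport and open-quantum-system calculations follow this cooling and
also give a reasonable account of small and large systems \cite{STV,TWVR,BMV}. They are
numerical, and each system needs its own background. They do not explain why one
constant temperature works, nor how far it can be trusted.

Here, we answer both questions for the comover rate equation with a cooling medium.
The use of density-dependent comover cross sections was suggested in Ref.~\cite{F14},
and thermal rates have often been integrated along a Bjorken flow, see e.g.\
Ref.~\cite{BE}. It is also known that the effective temperatures of photons and
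dileptons are averages over the history of the medium \cite{Shen,Massen}. What is new,
to our knowledge, is a calculation of $T_{\rm eff}$ together with optimal error bounds
that hold for every collision geometry.

\section{The comover interaction model with cooling}

We follow a bottomonium state $j$ from a time $\tau_0$ until the comover density
$\nu(\tau)$ around it has fallen to $\nu_f$. We call $\nu(\tau)$ its history. The yield
obeys
\begin{equation}
\frac{dN_j}{d\tau}=-\sigma_j(T)\,\nu(\tau)\,N_j .
\label{rate}
\end{equation}
As in the ICIM, we neglect regeneration and the motion of the state through the fluid.
We keep the ICIM cross section $\sigma_j^{\rm geo}(1-E_j/E)^n$ for comover energies
$E>E_j$. Here $\sigma_j^{\rm geo}=\pi r_j^2$, and $E_j=2M_B-M_j$ is the binding energy.
For massless comovers its thermal average is
\begin{equation}
\sigma_j(T)=\sigma_j^{\rm geo}\,h(E_j/T),\qquad
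h(z)=\frac{1}{2\zeta(3)}\int_z^\infty\frac{y^2\,dy}{e^y-1}\Big(1-\frac zy\Big)^n .
\end{equation}
The phase-space factor $y^2$ is not displayed in Ref.~\cite{F18}, but without such a
factor the normalisation diverges. With it, $n=1$ and $T=250$ MeV give 0.020 mb for the
$\Upsilon$(1S), in agreement with Ref.~\cite{FL}. For $n=1$,
\begin{equation}
h(z)=\frac{2\,{\rm Li}_3(e^{-z})+z\,{\rm Li}_2(e^{-z})}{2\zeta(3)},\qquad
k(z)\equiv-zh'(z)=\frac{z\,{\rm Li}_2(e^{-z})+z^2\,{\rm Li}_1(e^{-z})}{2\zeta(3)} .
\label{hk}
\end{equation}

For every $n\ge1$, $\ln k$ is concave in $\ln z$. Indeed, in logarithmic variables $k$
is proportional to the convolution of $y^3/(e^y-1)$ with $w(1-w)^{n-1}\Theta(1-w)$,
where $w=z/y$. Both factors are log-concave in these variables, and a convolution of
log-concave functions is log-concave \cite{Prekopa}. In particular $k$ has a single
maximum. For $n=1$ it lies at $z\simeq1.43$ and is below 0.385.

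The ICIM sets $T=T_{\rm eff}$ at all times. We take instead the local temperature
$T=T_f\,e^{\ell/3}$, where $\ell=\ln(\nu/\nu_f)$. In terms of the column density
$X=\int\nu\,d\tau$ and the opacity $\Omega_j=\int\sigma_j(T)\,\nu\,d\tau$, the nuclear
modification factors of the directly produced states in the two models are
\begin{equation}
R_j=\int d\mu\;e^{-\Omega_j},\qquad
R_j^{\rm ICIM}(T_{\rm eff})=\int d\mu\;e^{-\sigma_j(T_{\rm eff})X}.
\label{R}
\end{equation}
The positive measure $\mu$ on histories is common to all states and is otherwise
arbitrary. It contains the nuclei, the beam energy, the centrality and rapidity
selections, the fluctuations and the shadowing. Its total weight $C$ is the nuclear
modification factor without comovers. States produced below $\nu_f$ have $X=\Omega_j=0$.

For a power law $\nu\propto\tau^{-\theta}$ that starts at $\ell=L$, one has
\begin{equation}
X=\frac{\rho_{pp}}{\theta}\,e^{L/\theta}\int_0^L e^{(1-1/\theta)\ell}\,d\ell,\qquad
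\Omega_j^{(\theta)}(X)=\bar\sigma_j\,X ,
\label{power}
\end{equation}
where $\rho_{pp}=\nu_f\tau_0$, and $\bar\sigma_j$ is the average of $\sigma_j$ over
$0\le\ell\le L$ with weight $e^{(1-1/\theta)\ell}$. This average rises from
$\sigma_j(T_f)$ to $\sigma_j^{\rm geo}$ as $X$ grows. We define the mean temperature
$\bar T_j$ by $\sigma_j(\bar T_j)=\bar\sigma_j$.

Bjorken flow, $\theta=1$, is the case treated in the ICIM. It gives the usual
$X=\rho_{pp}\,x\ln x$, where $x=e^L=\rho^{co}/\rho_{pp}$. Three-dimensional expansion has
$\theta=3$. All the intermediate histories are controlled by the power laws.

\medskip\noindent{\bf Proposition 1.} {\it If $1\le-d\ln\nu/d\ln\tau\le\hat\theta$ at
all times, then $\Omega_j^{(1)}(X)\le\Omega_j\le\Omega_j^{(\hat\theta)}(X)$.}

\smallskip\noindent{\it Proof.} Fix a density $\nu_1$, reached at time $\tau_1$. Split
$X=X_>+X_<$ into the parts collected above and below $\nu_1$. Let $a_\theta(\tau_1)$ and
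$b_\theta(\tau_1)$ be these two parts for the history $\nu_1(\tau_1/\tau)^\theta$. Both
increase with $\tau_1$. Integrating the hypothesis away from $\tau_1$ gives
\begin{equation}
a_1(\tau_1)\le X_>\le a_{\hat\theta}(\tau_1),\qquad
b_{\hat\theta}(\tau_1)\le X_<\le b_1(\tau_1).
\end{equation}
Take $\tau_1=\tau_0$ in the second pair. It shows that the power law $\hat\theta$ with
the same $X$ starts at or above $\nu(\tau_0)$, and the Bjorken history with the same $X$
at or below it.

The former thus reaches any $\nu_1\le\nu(\tau_0)$ at some time $\tau_1'$, with parts
$X_>'$ and $X_<'$. If $\tau_1\le\tau_1'$, then $X_>\le a_{\hat\theta}(\tau_1')=X_>'$. If
$\tau_1>\tau_1'$, then $X_<\ge b_{\hat\theta}(\tau_1')=X_<'$, and again $X_>\le X_>'$
because the totals agree. For $\nu_1>\nu(\tau_0)$ we have $X_>=0$. The same argument with
$a_1$ and $b_1$ shows that $X_>$ is never below its Bjorken value. The claim follows from
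$\Omega_j=\sigma_j(T_f)X+\int X_>\,d\sigma_j$, since $\sigma_j$ increases with density.
$\Box$

\medskip
We can now replace the fit of $T_{\rm eff}$ by an optimisation over all collision
systems. Define
\begin{equation}
\epsilon_+(T)=\sup_{X\ge0}\Big[e^{-\Omega_j^{(1)}(X)}-e^{-\sigma_j(T)X}\Big],\qquad
\epsilon_-(T)=\sup_{X\ge0}\Big[e^{-\sigma_j(T)X}-e^{-\Omega_j^{(\hat\theta)}(X)}\Big].
\end{equation}

\noindent{\bf Proposition 2.} {\it For every $\mu$ whose histories obey the hypothesis of
Proposition 1,
\begin{equation}
-C\,\epsilon_-(T)\le R_j-R_j^{\rm ICIM}(T)\le C\,\epsilon_+(T),
\end{equation}
and neither bound can be improved. There is exactly one temperature at which
$\epsilon_+=\epsilon_-$. Their common value $\epsilon_j$ is the smallest error that a
constant cross section can achieve for all $\mu$.}

\smallskip\noindent{\it Proof.} The bounds follow by integrating Proposition 1. The
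expressions in brackets vanish at $X=0$ and as $X\to\infty$, so the suprema are attained.
A measure concentrated on the corresponding power law gives equality. Since
$te^{-t}\le1/e$,
\begin{equation}
|e^{-aX}-e^{-bX}|\le|\ln(a/b)|/e ,
\label{lip}
\end{equation}
so $\epsilon_\pm$ are continuous. The function $\epsilon_+$ vanishes for $T\le T_f$.
Above $T_f$ it is positive, because $\bar\sigma_j\to\sigma_j(T_f)$ at small $X$, and it
is strictly increasing. The function $\epsilon_-$ is positive, because
$\bar\sigma_j\to\sigma_j^{\rm geo}$ at large $X$. It is strictly decreasing, and it tends
to zero by Eq.~(\ref{lip}). The two therefore cross once, and their maximum is least at
the crossing, as in Chebyshev's alternation argument. $\Box$

\medskip
The size of the error is set by the slope $\delta=d\ln\bar\sigma_j/d\ln X\ge0$. Let
\begin{equation}
c_+(y)=\max_{0<t<y}\,te^{-t}\ln(y/t),\qquad c_-(y)=\max_{t>y}\,te^{-t}\ln(t/y).
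\end{equation}
Each equals $te^{-t}/|1-t|$ at a root of $te^{1/(1-t)}=y$, with $t<1$ for $c_+$ and
$t>1$ for $c_-$.

\medskip\noindent{\bf Proposition 3.} {\it Along a power law, let $\delta\le\hat\delta$
for $X\le X_1$. Let $\sigma=\bar\sigma_j(X_*)$ for some $X_*<X_1$, and put
$y_*=\sigma X_*$. Then $\Delta=e^{-\Omega_j}-e^{-\sigma X}$ obeys, for $X\le X_1$,
\begin{equation}
-c_-(y_*)\ln(1+\hat\delta)\le\Delta\le c_+(y_*)\ln(1+\hat\delta).
\label{explicit}
\end{equation}
For $X>X_1$ it obeys $-e^{-\sigma X_1}\le\Delta\le0$.}

\smallskip\noindent{\it Proof.} Integrating $d\ln\Omega_j/d\ln X=1+\delta$ from $X_*$
gives $\Omega_j=y_*(X/X_*)^p$ for some $p\in[1,1+\hat\delta]$. With
$t=y_*(X/X_*)^{q}$, we have $\Delta=\int_1^p(dq/q)\,te^{-t}\ln(y_*/t)$, which gives
Eq.~(\ref{explicit}). Beyond $X_1$, use $\Omega_j\ge\sigma X\ge\sigma X_1$. $\Box$

\medskip
The two constants balance at $y_*\simeq0.84$, where both are below 0.237. We therefore
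define $T_j^*$ as the mean temperature $\bar T_j$ of the history with $\Omega_j=0.84$.
{\it This temperature does not depend on the collision system.} The reason why it works
is simple. In much more dilute regions the state survives in both models, and in much
denser regions it is destroyed in both.

For Bjorken flow, write $\eta(\ell)=\sigma_j/\sigma_j^{\rm geo}$, so that $\eta'=k/3$,
and let $\bar\eta$ be its average over $[0,L]$. Differentiating Eq.~(\ref{power}) gives
$\delta=[\eta(L)/\bar\eta-1]/(1+L)$. If $s_-\le\eta'\le s_+$ on $[0,L]$, then
$\eta(L)-\bar\eta\le s_+L/2$ and $\bar\eta\ge\eta(0)+s_-L/2$. Hence
\begin{equation}
\delta\le\frac{s_+L}{(1+L)\,[2\eta(0)+s_-L]}
\le\frac{s_+}{\big(\sqrt{2\eta(0)}+\sqrt{s_-}\big)^2}.
\label{delta}
\end{equation}

The argument is not tied to the ICIM cross section. For any rate with
$0\le d\ln\sigma/d\ell\le\kappa$, one has
$\bar\eta\ge\eta(L)(1-e^{-\kappa L})/(\kappa L)\ge\eta(L)/(1+\kappa L)$. Thus
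$\delta\le\kappa$, and a constant cross section is accurate to $0.237\ln(1+\kappa)$ in
Bjorken flow.

\section{Results}

We take $n=1$ and $\rho_{pp}=4$ fm$^{-2}$, which corresponds to eight comovers per unit
rapidity over a disc of radius 0.8 fm. We stop the evolution at $T_f=190$ MeV, as in
Ref.~\cite{BMV}. This is consistent with $\nu_f=\rho_{pp}/\tau_0$ at $\tau_0=1$ fm, for
which an ideal gas of gluons and two or three quark flavours has 195 or 180 MeV. Nothing
is adjusted to bottomonium data here. The flow is Bjorken's unless stated otherwise.

The radii and rounded binding energies \cite{Satz} are listed in Table~\ref{tab1}. For
the $\chi_b$(3P) we use $E_j=50$ MeV and need only $\sigma_j^{\rm geo}\ge10$ mb.
Ref.~\cite{FL} quotes 12.55 mb for its average cross section.

All numbers below are direct evaluations of Eqs.~(\ref{hk}) and (\ref{power}). As a
check, the $\Upsilon$(2S) has $\eta=0.1188$, 0.1683, 0.2248, 0.2860, 0.3497, 0.4135 and
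0.4758 at $\ell=0,\frac12,\dots,3$. The other states follow from the shift
$\ell\to\ell+3\ln(E_{2S}/E_j)$.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{lccccccc}
\hline\hline
 & $E_j$ (MeV) & $r_j$ (fm) & $T_j^*$ (MeV) & $\eta(0)$ & $s_-$ & $s_+$ & $\hat\delta$\\
\hline
$\Upsilon$(1S) & 1100 & 0.14 & 322 & & & & \\
$\chi_b$(1P)   & 670  & 0.22 & 257 & & & & \\
$\Upsilon$(2S) & 540  & 0.28 & 236 & 0.1188 & 0.0905 & 0.1284 & 0.207\\
$\chi_b$(2P)   & 300  & 0.34 & 215 & 0.3193 & 0.1050 & 0.1284 & 0.102\\
$\Upsilon$(3S) & 200  & 0.39 & 207 & 0.4733 & 0.0820 & 0.1223 & 0.078\\
\hline\hline
\end{tabular}
\caption{Inputs, calculated temperatures, and the bound (\ref{delta}) for $x\le10$.
Since $k$ is unimodal, $s_\pm$ follow from its values at the endpoints and at its
maximum.}\label{tab1}
\end{center}
\end{table}

All the excited states of Table~\ref{tab1} have $T_j^*$ in the fitted range of 200 to
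300 MeV. This needs no tuning. For $T_f$ between 155 and 220 MeV, $T_{2S}^*$ goes from
200 to 268 MeV. Doubling or halving $\rho_{pp}$ gives 224 or 251 MeV.

\paragraph{Relative suppression.}
The fits of Refs.~\cite{FL,F18} use double ratios, and we first show what such a fit
returns if the medium cools. In this part only, we assume $x\le10$, i.e.\ temperatures up
to 409 MeV at $\tau_0$. This covers smooth LHC profiles: a central PbPb collision has
about 3000 comovers per unit rapidity over 150 fm$^2$, or $x\simeq5$ on average.

For a given system with some suppression, let $T_j$ be the unique solution of
$R_j^{\rm ICIM}(T_j)=R_j$. Since $\bar\sigma_j$ increases with $x$,
\begin{equation}
T_f\le T_j\le\bar T_j(x=10).
\label{window}
\end{equation}
The upper limit is 284 MeV for the $\chi_b$(1P) and 282 MeV for the $\Upsilon$(2S).

\medskip\noindent{\bf Proposition 4.} {\it For every such system,
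$T_{1S}\ge T_{1P}\ge T_{2S}\ge T_{2P}\ge T_{3S}$ and $T_{2S}\ge T_{3P}$.}

\smallskip\noindent{\it Proof.} Let $a$ be the more tightly bound state of a pair $a,b$,
so that $\sigma_a<\sigma_b$. By the log-concavity of $k$, the ratio
\begin{equation}
\lambda(T)=\frac{d\sigma_a}{d\sigma_b}
=\frac{\sigma_a^{\rm geo}\,k(E_a/T)}{\sigma_b^{\rm geo}\,k(E_b/T)}
\end{equation}
increases with $T$. Thus $\sigma_a$ is a convex function of $\sigma_b$, and Jensen's
inequality gives $\bar T_a\ge\bar T_b$ at each $x$. (This is the comparison of means
familiar from Ref.~\cite{Pratt}.) With Eq.~(\ref{window}), it follows that $T_b<300$ MeV
for every excited state.

At 300 MeV, $\sigma_j^{\rm geo}k$ is 0.11, 0.51, 0.92, 1.31 and 1.43 mb for the 1S, 1P,
2S, 2P and 3S states. It exceeds 1.02 mb for the 3P. Hence
$\lambda\equiv\lambda(T_b)\le1$ for every pair in the statement.

From now on evaluate $\sigma_a$ and $\sigma_b$ at $T_b$. Put
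$u=X(\bar\sigma_b-\sigma_b)$ and $\Delta_j=e^{-\Omega_j}-e^{-\sigma_jX}$. Convexity gives
$\Omega_a\ge\sigma_aX+\lambda u$. Since $v^\lambda-1\le\lambda(v-1)$ for $v>0$,
\begin{equation}
\Delta_a\le e^{-\sigma_aX}\big(e^{-\lambda u}-1\big)
\le\lambda\,e^{-\sigma_aX}\big(e^{-u}-1\big)=\lambda\,W\Delta_b,\qquad
W=e^{(\sigma_b-\sigma_a)X}.
\end{equation}
As $X$ grows, $W$ increases and $\Delta_b$ changes sign once, from positive to negative.
Let $W_*$ be the value of $W$ at that point. Then
$\int W\Delta_b\,d\mu\le W_*\int\Delta_b\,d\mu=0$. Therefore
$R_a\le R_a^{\rm ICIM}(T_b)$, which means $T_a\ge T_b$. $\Box$

\medskip
We now include feed-down. In the order 1S, 1P, 2S, 2P, 3S, 3P, the fractions of
Ref.~\cite{F18} are $f=(70,15,8,5,1,1)$\% for the $\Upsilon$(1S) and
$f'=(0,0,63,30,4,3)$\% for the $\Upsilon$(2S). The $\Upsilon$(3S) is 60\% direct and
40\% $\chi_b$(3P).

Suppose that the cooling medium gives a double ratio $D=\sum f_j'R_j/\sum f_jR_j<1$. Then
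\begin{equation}
\sum_j(f_j'-Df_j)\,R_j^{\rm ICIM}(T_{2S})
=\sum_j(f_j'-Df_j)\,\big[R_j^{\rm ICIM}(T_{2S})-R_j\big]\le0 .
\end{equation}
To see the sign, use Proposition 4. For 1S and 1P the coefficient is negative and the
bracket is non-negative. For 2S the bracket vanishes. For 2P, 3S and 3P the coefficient
is positive and the bracket is non-positive.

The ICIM double ratio is thus at most $D$ at $T_{2S}$, and it tends to 1 as
$T_{\rm eff}\to0$. By continuity, {\it the ICIM reproduces the
$\Upsilon$(2S)/$\Upsilon$(1S) double ratio exactly at some $T_{\rm eff}\le282$ MeV, for
every geometry with $x\le10$.} A fit below 300 MeV is then available in PbPb collisions
even if the medium starts above 400 MeV.

\paragraph{Absolute suppression.}
We now drop the restriction on $x$ and use a single temperature, $T_{\rm eff}=235$ MeV,
for all states. Proposition 3, with $X_1$ at $x=10$, gives the first three rows of
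Table~\ref{tab2}. The tails $e^{-\sigma X_1}$ are below 0.016 for the 2S and below
$10^{-5}$ for the 2P and 3S, so they lie within the quoted limits.

For the $\chi_b$(3P), $\eta$ is 0.8337 at $T_f$ and 0.8635 at 235 MeV, so
Eq.~(\ref{lip}) gives $\Delta\le0.013$. A negative $\Delta$ requires $x>(235/190)^3$.
There $\sigma X>4.16$, so $\Delta\ge-0.016$.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
 & $y_*$ & $c_-(y_*)$ & $c_+(y_*)$ & range of $(R_j-R_j^{\rm ICIM})/C$\\
\hline
$\Upsilon$(2S) & 0.78 & 0.256 & 0.224 & $[-0.049,\ 0.043]$\\
$\chi_b$(2P)   & 2.69 & 0.030 & 0.514 & $[-0.003,\ 0.050]$\\
$\Upsilon$(3S) & 4.97 & 0.003 & 0.699 & $[-0.001,\ 0.053]$\\
$\chi_b$(3P)   &      &       &       & $[-0.016,\ 0.013]$\\
\hline\hline
\end{tabular}
\caption{Bounds for the direct states at $T_{\rm eff}=235$ MeV, valid for every
$\mu$.}\label{tab2}
\end{center}
\end{table}

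Summing with the feed-down fractions gives our main result. {\it For every collision
system, energy, centrality and rapidity, the inclusive yields obey}
\begin{equation}
-0.033\le\frac{R_{\Upsilon(2S)}-R^{\rm ICIM}_{\Upsilon(2S)}}{C}\le0.045,\qquad
-0.007\le\frac{R_{\Upsilon(3S)}-R^{\rm ICIM}_{\Upsilon(3S)}}{C}\le0.037 .
\label{main}
\end{equation}
These limits are smaller than the present uncertainty on $R_{p{\rm Pb}}$, which is 0.06
even for the $\Upsilon$(1S) \cite{CMS22}. They are larger than the PbPb uncertainties
\cite{CMS24}, for which Eq.~(\ref{window}) and the exact matching above are the relevant
statements.

The explicit bounds are close to the optimum. For the direct $\Upsilon$(2S) at 235 MeV,
$\Delta=+0.0328$ at $L=0.75$ and $\Delta=-0.041$ at $L=1.75$. Any change of the cross
section worsens one of the two. Together with Proposition 3 at $T_{2S}^*$, this gives
\begin{equation}
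0.032\le\epsilon_{2S}\le0.045 .
\end{equation}

\paragraph{Transverse expansion.}
For $\theta=3$ we find $T_{2S}^*=296$ MeV, still within the fitted range. Let
$m=3/2-L/(e^{2L/3}-1)$ be the mean of $L-\ell$. The steps leading to Eq.~(\ref{delta})
now give
\begin{equation}
\delta=\frac{2\,[\eta(L)/\bar\eta-1]}{3-e^{-2L/3}}
\le\frac{2\,s_+\,m}{(3-e^{-2L/3})\,[\eta(0)+s_-(L-m)]}.
\end{equation}
For the $\Upsilon$(2S), the $s_\pm$ of Table~\ref{tab1} remain valid up to $L=3.2$. On
this interval the right-hand side has its maximum, 0.322, near $L=2.2$, so we take
$\hat\delta=0.33$.

Choose $T_{\rm eff}=270$ MeV. Then $y_*=3.65$ on the curve $\theta=1$ and $y_*=0.446$ on
the curve $\theta=3$, with $c_+(3.65)=0.603$ and $c_-(0.446)=0.416$. The tail beyond
$L=3.2$ is below 0.09. Proposition 3 gives $\epsilon_\pm\le0.12$. Conversely,
$\Delta=+0.097$ at $(\theta,L)=(1,1)$ and $\Delta=-0.091$ at $(3,2.5)$.

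By Proposition 2, the optimal error for arbitrary mixtures of histories between
longitudinal and three-dimensional expansion therefore obeys
$0.09\le\epsilon_{2S}\le0.12$.

\paragraph{Predictions.}
First, Eq.~(\ref{main}) applies as it stands to $p$O, OO and NeNe collisions. If the
cooling model describes their excited states, so does the ICIM at 235 MeV, within these
limits.

Second, the $\Upsilon$(3S) is blind to the hottest stage. A history that starts above a
temperature $T_1$ collects, below $T_1$, at least the opacity $\Omega_j(T_1)$ of the
history that starts at $T_1$. An arbitrary change of the break-up rate above $T_1$ thus
changes $R_j$ by at most $Ce^{-\Omega_j(T_1)}$. For $T_1=300$ MeV the opacity is 5.7 for
the $\Upsilon$(3S) and larger for the $\chi_b$(3P). The inclusive $R_{\Upsilon(3S)}$ then
changes by less than $0.004\,C$, to be compared with the measured
$0.080\pm0.014\pm0.012$ in PbPb collisions \cite{CMS24}.

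Third, cooling shows up in the ground state. By Proposition 4, a temperature tuned to the
direct $\Upsilon$(2S) can only underestimate the suppression of the direct
$\Upsilon$(1S). At $x=10$, its survival probability is 0.73 with cooling and 0.86 in the
ICIM at 235 MeV. This gap is three times the largest limit in Eq.~(\ref{main}).

\section{Conclusions}

The common effective temperature found in $p$Pb and PbPb collisions follows from the
comover rate equation once the medium is allowed to cool. It is close to the mean
temperature of the history on which the state has an opacity of order one. Its
calculated value, 235 MeV for longitudinal expansion, agrees with the fitted
$250\pm50$ MeV. It holds for the $\Upsilon$(2S) and $\Upsilon$(3S) in all collision
systems, with the errors of Eq.~(\ref{main}).

Two pictures are thus compatible with the success of the ICIM. In the first, the comovers
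keep the same spectrum in all collisions. In the second, they form a thermal medium whose
initial temperature changes widely from one system to another. The $\Upsilon$(2S) and
$\Upsilon$(3S) yields cannot separate them beyond the stated errors, so a common
$T_{\rm eff}$ does not favour the first. A state-by-state fit could do so, since the
first picture gives equal temperatures and the second orders them by binding energy.

We have not made a new fit to the data. Our bounds concern the loss equation
(\ref{rate}), and they do not cover the regeneration and quantum transitions included in
Refs.~\cite{TWVR,BMV}, nor histories outside the range of Proposition 1.

\end{document}
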